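\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}

\begin{document}

\title[Pair correlations of powers: a short proof]{A short proof that the powers of almost every $x>1$ have Poissonian pair correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aistleitner and Baker strengthened Koksma's equidistribution theorem by showing that the fractional parts of $(x^n)_{n=1}^{\infty}$ have Poissonian pair correlations for Lebesgue almost every $x>1$. We give a short, self-contained proof of their theorem, which uses neither martingales nor Fourier analysis. In the expansion of the second moment, the terms far from the diagonal are estimated by one integration by parts. The other terms are bounded, through the Cauchy--Schwarz inequality, in terms of a small multiple of the second moment itself.
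\end{abstract}

\maketitle

\section{Introduction}

Write $\|t\|$ for the distance from $t\in\R$ to $\Z$, and $\{t\}$ for the fractional part of $t$. A sequence $(x_n)_{n=1}^{\infty}$ in $[0,1)$ has \emph{Poissonian pair correlations} when
$$\frac1N\,\#\Big\{1\leq m\neq n\leq N:\|x_n-x_m\|\leq \frac{s}{N}\Big\}\longrightarrow 2s\qquad (N\to\infty)$$
for all $s>0$. This is how independent uniform random points behave almost surely, and it implies equidistribution \cite{ALP,GL}. Motivated by questions about quantum spectra, Rudnick and Sarnak \cite{RS} proved the property for $(\{n^d\alpha\})$, where $d\geq2$ is an integer and $\alpha$ lies outside a null set. Rudnick and Zaharescu \cite{RZ} treated the correlations of all orders for almost all dilates of a lacunary sequence of integers.

Our subject is the sequence of powers of a real number $x>1$. By a theorem of Koksma \cite{Koks}, it is equidistributed modulo one for almost every $x$. Baker \cite{Baker} proved that faster growing sequences such as $(\{x^{n^2}\})$ have Poissonian pair correlations for almost every $x>1$, and asked about $(\{x^n\})$ itself. The answer is the main result of \cite{AB}.

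\begin{theorem}[Aistleitner--Baker]
\label{main}
The set of $x>1$ for which $(\{x^n\})_{n=1}^{\infty}$ fails to have Poissonian pair correlations has Lebesgue measure zero.
\end{theorem}

We know of three earlier proofs. The one in \cite{AB} combines a martingale approximation, truncated Fourier series, van der Corput's lemma, and an estimate for the measure of the set on which three powers are close together modulo one. Aistleitner, Baker, Technau and Yesha \cite{ABTY} use Poisson summation to pass to oscillatory integrals. Already for pair correlations their phases have up to four terms, and they control these with a higher derivative van der Corput lemma, a count of zeros, and the inversion of a Vandermonde matrix. Algom, Chang, Wu and Wu \cite{ACWW} proceed through van der Corput estimates for self-similar measures. The last two papers also cover correlations of all orders, which we do not consider. Our aim is a proof of Theorem \ref{main} that needs none of these tools.

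Here is the idea. We group the pairs $m<n\leq N$ according to their larger index, so that a smoothed and centred pair count takes the form $T=Y_1+\dots+Y_N$. We need a bound for $\int T^2\,dx=\sum_{k,n}\int Y_kY_n\,dx$ that saves a power of $N$ over $N^2$. If $n-k$ is large, then $Y_n$ oscillates much faster than $Y_k$, and integration by parts shows that $\int Y_kY_n\,dx$ is negligible. The difficulty lies with the terms in which $k$ is close to $n$. They lead to $\sum_n Y_n^2$, which is essentially a count of close \emph{triples}. However, for any configuration of points, if there are $Q$ close pairs (the diagonal included), then each point has $\O(Q^{1/2})$ close neighbours, so there are $\O(Q^{3/2})$ close triples. Since $3/2<2$, the difficult terms can be absorbed into the second moment that we are estimating. Thus nothing about the sequence $(x^n)$ is needed to handle them.

The grouping by the larger index and the near orthogonality of distant groups come from \cite{AB}. So does the overall scheme, standard in this subject, of a second moment bound followed by interpolation from a subsequence. The integration by parts is the classical one behind the first derivative test. The bound for triples is a form of the known inequality
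$$\int\mu(B(y,r))^2\,d\mu(y)\leq C\Big(\int\mu(B(y,r))\,d\mu(y)\Big)^{3/2}.$$
This has been applied to invariant measures $\mu$ in work on distances between orbits \cite{BLR,KKPT}, and by Baker and Todd \cite[Lemma 2.3]{BT} in their study of pair correlations for interval maps. What we add is its application to the empirical measure of the sequence, followed by the absorption argument. The resulting bound $\O(N^{7/4})$ for the second moment is weaker than its counterparts $\O(N^{11/10})$ in \cite{AB} and $\O(N^{1+\varepsilon})$ in \cite{ABTY}, but any power saving gives Theorem \ref{main} in full.

Put
$$R_N(s,x):=\frac1N\,\#\Big\{1\leq m\neq n\leq N:\|x^n-x^m\|\leq \frac{s}{N}\Big\}.$$
We smooth this quantity by integrating in $s$, which is a familiar device (see for instance \cite{HZ}). Theorem \ref{main} will follow by monotonicity from the next statement.

\begin{theorem}
\label{integrated}
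For each $s>0$, Lebesgue almost every $x>1$ satisfies
$$\lim_{r\to\infty}\int_0^sR_{r^5}(u,x)\,du=s^2,$$
where $r$ runs through the positive integers.
\end{theorem}

\subsection{Structure of the paper and notation}
Section \ref{sec2} contains the proof of Theorem \ref{integrated}, and Section \ref{sec3} the deduction of Theorem \ref{main}. Neither uses any result from the papers cited above. Lebesgue measure on $\R/\Z$ is written $\L$, and $\chi_J$ is the indicator function of $J$. Constants implied by $\O(\cdot)$ depend only on the numbers $A$ and $s$ fixed below.

\section{Proof of Theorem \ref{integrated}}
\label{sec2}

Fix $A>1$ and $s>0$. Let $N>2s$ be an integer, and set
$$\delta:=\frac sN,\qquad F(t):=\max\Big(0,\,1-\frac{\|t\|}{\delta}\Big),\qquad G(t):=F(t)-\delta.$$
The function $G$ has period one and mean zero. It satisfies $|G|\leq1$, and it is Lipschitz with constant $N/s$. Define
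$$Y_n(x):=\sum_{1\leq m<n}G(x^n-x^m)\quad(1\leq n\leq N),\qquad T_N(x):=\sum_{n=1}^NY_n(x).$$
The quantities $\delta$, $F$, $G$ and $Y_n$ all depend on $N$. Since $F$ is even and $F(0)=1$, the weighted number of close pairs is
\begin{equation}
\label{Q}
Q(x):=\sum_{m,n=1}^NF(x^n-x^m)=N+s(N-1)+2T_N(x).
\end{equation}
We shall prove the following second moment bound.

\begin{proposition}
\label{moment}
For all sufficiently large $N$,
$$\int_A^{A+1}T_N^2\,dx=\O(N^{7/4}).$$
\end{proposition}

It rests on two lemmas, one for the terms far from the diagonal and one for the terms near it.

\begin{lemma}
\label{far}
If $1\leq k<n\leq N$, then
$$\int_A^{A+1}Y_kY_n\,dx=\O(N^4A^{k-n}).$$
\end{lemma}

\begin{lemma}
\label{near}
Uniformly in $x$,
$$\sum_{n=1}^NY_n(x)^2=\O\left(\frac{N^2+T_N(x)^2}{N^{1/2}}\right).$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{moment}, assuming the lemmas]
Write
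$$V:=\int_A^{A+1}T_N^2\,dx=\sum_{k,n=1}^N\int_A^{A+1}Y_kY_n\,dx,$$
which is finite because $T_N$ is bounded. By Lemma \ref{far}, the terms with $|n-k|>N^{1/4}$ contribute $\O(N^6A^{-N^{1/4}})=\O(1)$. Since $Y_kY_n\leq(Y_k^2+Y_n^2)/2$, the other terms contribute at most $3N^{1/4}\int_A^{A+1}\sum_nY_n^2\,dx$. Lemma \ref{near} therefore gives
$$V\leq CN^{-1/4}(N^2+V)$$
for some $C=C(A,s)$. Once $CN^{-1/4}\leq1/2$, this implies $V\leq2CN^{7/4}$.
\end{proof}

\subsection{Proof of Lemma \ref{far}}
The product $Y_kY_n$ is a sum of at most $N^2$ terms $G(h(x))G(f(x))$, where
$$h(x)=x^k-x^j,\qquad f(x)=x^n-x^m,\qquad 1\leq j<k,\quad 1\leq m<n.$$
For $x>1$ we have
$$|h'(x)|\leq Nx^{k-1},\qquad f'(x)\geq(n-m)x^{n-1}\geq x^{n-1},\qquad |f''(x)|\leq N^2x^{n-2}.$$
Hence $w:=(G\circ h)/f'$ is Lipschitz on $[A,A+1]$, and on this interval
$$|w|\leq A^{1-n},\qquad |w'|\leq\frac Ns\cdot\frac{|h'|}{f'}+\frac{|f''|}{(f')^2}\leq\frac{N^2}{s}A^{k-n}+N^2A^{-n},$$
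the second bound holding almost everywhere. As $G$ has mean zero, its primitive $H(t):=\int_0^tG(u)\,du$ has period one, and so $|H|\leq1$. Integrating by parts, we obtain
\begin{align*}
\left|\int_A^{A+1}G(h(x))G(f(x))\,dx\right|&=\left|\int_A^{A+1}w\cdot(H\circ f)'\,dx\right|\\
&\leq|w(A)|+|w(A+1)|+\int_A^{A+1}|w'|\,dx=\O(N^2A^{k-n}).
\end{align*}
Summing over $j$ and $m$ proves the lemma. \qed

\subsection{Proof of Lemma \ref{near}}
Fix $x$, and put $X_n:=\sum_{1\leq m<n}F(x^n-x^m)$. Since $F\geq0$ and $F(0)=1$, the definition of $Q$ gives
$$X_n\geq0,\qquad\sum_{n=1}^NX_n\leq Q,\qquad Q\geq N.$$
Let $J_n\subset\R/\Z$ be the arc of length $\delta$ centred at $x^n$, and let $W:=\sum_{n=1}^N\chi_{J_n}$. Because $\delta<1/2$, we have $\L(J_m\cap J_n)=\delta F(x^n-x^m)$. It follows that $\int W^2\,d\L=\delta Q$, and by the Cauchy--Schwarz inequality
$$\delta X_n\leq\int_{J_n}W\,d\L\leq\delta^{1/2}(\delta Q)^{1/2}.$$
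Thus $X_n\leq Q^{1/2}$ for every $n$. Now $Y_n=X_n-(n-1)\delta$, where $X_n\geq0$ and $0\leq(n-1)\delta\leq s$, so $Y_n^2\leq X_n^2+s^2$. Consequently
$$\sum_{n=1}^NY_n^2\leq Q^{1/2}\sum_{n=1}^NX_n+s^2N\leq Q^{3/2}+s^2N\leq(1+s^2)\frac{Q^2}{N^{1/2}},$$
where the last step uses $Q\geq N$. Finally, $Q^2=\O(N^2+T_N^2)$ by \eqref{Q}. \qed

\subsection{Proof of Theorem \ref{integrated}}
For a sufficiently large $r_0$, Proposition \ref{moment} gives
$$\int_A^{A+1}\sum_{r\geq r_0}\Big(\frac{T_{r^5}(x)}{r^5}\Big)^2\,dx=\O\Big(\sum_{r\geq r_0}r^{-5/4}\Big)<\infty.$$
The series under the integral therefore converges almost everywhere, so $T_{r^5}(x)/r^5\to0$ for almost every $x\in[A,A+1]$. The set of $u\in[0,s]$ with $\|t\|\leq u/N$ has length $sF(t)$. Together with \eqref{Q}, this shows that
$$\int_0^sR_N(u,x)\,du=\frac sN\big(Q(x)-N\big)=s^2\Big(1-\frac1N\Big)+2s\,\frac{T_N(x)}{N}.$$
Along $N=r^5$ the right hand side tends to $s^2$ for almost every $x\in[A,A+1]$. The intervals $[A,A+1]$ with rational $A>1$ cover $(1,\infty)$, and the theorem follows. \qed

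\section{Proof of Theorem \ref{main}}
\label{sec3}

Almost every $x>1$ satisfies the conclusion of Theorem \ref{integrated} for all rational $s>0$ simultaneously. Fix such an $x$ and omit it from the notation. Let $s>0$ be real, and choose rationals $0<a<b<s<c<d$.

Given $N$, let $L$ and $M$ be the consecutive fifth powers with $L\leq N<M$. Both $L/N$ and $M/N$ tend to $1$ as $N\to\infty$, so $b/L\leq s/N\leq c/M$ for large $N$. Adding points, or increasing the permitted distance, cannot decrease the number of close pairs. Hence, for large $N$,
$$LR_L(u)\leq NR_N(s)\leq MR_M(v)\qquad\text{for all }u\in[a,b],\ v\in[c,d].$$
Averaging over $u$ and $v$ yields
$$\frac LN\cdot\frac1{b-a}\int_a^bR_L(u)\,du\leq R_N(s)\leq\frac MN\cdot\frac1{d-c}\int_c^dR_M(v)\,dv.$$
By the choice of $x$, the left hand side tends to $(b^2-a^2)/(b-a)=a+b$, and the right hand side tends to $c+d$. Letting $a,b,c,d$ tend to $s$, we conclude that $R_N(s)\to2s$. As this holds for every $s>0$, the sequence $(\{x^n\})_{n=1}^{\infty}$ has Poissonian pair correlations. \qed

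\begin{remark}
It is noted in \cite{AB} that Theorem \ref{main} remains true for $(\{\xi x^n\})_{n=1}^{\infty}$, for any fixed real $\xi\neq0$. Our proof covers this case too. The form of the sequence was used only in Lemma \ref{far}, and multiplying $f$ and $h$ there by $|\xi|$ changes only the implied constant.
\end{remark}

\end{document}
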